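\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Causality and conserved currents in relativistic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The position of a relativistic particle is described by a probability measure on each spacelike surface. We determine whether causality forces these measures to be the flux of a conserved current, by treating the question as a marginal problem for a random world line. When curved surfaces are admitted, the answer is positive: measures that agree wherever the surfaces overlap are the crossing distributions of one random world line and the flux of a unique current. No regularity or covariance is assumed, and the world line representation extends to all achronal surfaces. When only hyperplanes are admitted, the answer is negative. We construct a Poincar\'e covariant causal localization observable of the massive scalar boson that is not the flux of any current and has no extension to curved surfaces.
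\end{abstract}

\section{Introduction}

Let $\F$ be a set of functions $f:\R^d\to\R$ with Lipschitz constant $\Lip f<1$, and let a Borel probability measure $\mu_f$ on $\R^d$ be given for each $f\in\F$. Let $\Gamma$ be the space of {\em world lines}, that is, of $1$-Lipschitz maps $\gamma:\R\to\R^d$. A world line crosses the surface $t=f(x)$ of the Minkowski space $\R^{1+d}$ exactly once, at a position $X_f(\gamma)\in\R^d$. We study the marginal problem
\begin{equation}\label{w}\tag{W}
\text{find a probability measure $\eta$ on $\Gamma$ with}\quad \eta\circ X_f^{-1}=\mu_f\quad\forall f\in\F.
\end{equation}
A solution provides, in particular, a conserved current whose flux through the surfaces is $(\mu_f)$.

Such families of measures are the basic data in the theory of relativistic localization, where $\mu_f(B)=\langle\psi,T_f(B)\psi\rangle$ is the probability of detecting a particle in the state $\psi$ in the part of the surface that lies over $B$. When $\F$ consists of the spacelike hyperplanes, we are in the setting of Castrigiano~\cite{cas17,cas24}, whose causality condition requires that probability does not travel faster than light between any two of them. De Rosa and Moretti~\cite{dm24} admit all smooth spacelike Cauchy surfaces and show that causality follows once the probability of a region does not depend on the surface containing it. Admitting also lightlike parts, one arrives at the achronal localizations of \cite{cas25}, which describe the representations of the causal logic of Ceg\l a and Jadczyk~\cite{cj77}.

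In all three settings, the standard way to obtain causal probabilities is to integrate a conserved current. This goes back to Gerlach, Gromes and Petzold~\cite{ggp67} and to \cite{cj79}, and it has been carried out rigorously in \cite{mor23,cas24,dm24,cdm25}. The converse question is whether every causal localization arises in this way. To our knowledge it has remained open. The closest result is that of Miller~\cite{mil17}, who solved \eqref{w} for the level sets of a single time function. His measure $\eta$ depends on the time function, and it need not give the prescribed probabilities on any other surface.

This paper answers the question in all three settings. For smooth surfaces, Theorem~\ref{thm:main} shows that \eqref{w} is solvable as soon as the measures agree on overlaps, and that they are then the flux of a unique current. The measures may be singular, and no continuity with respect to $f$ is assumed. Theorem~\ref{thm:achronal} gives the corresponding characterization of achronal localizations. For hyperplanes, Theorem~\ref{thm:counter} gives a counterexample which is Poincar\'e covariant and acts in the irreducible representation of positive mass and spin zero. Causality between all inertial observers is thus strictly weaker than the existence of a current, and the missing requirement is supplied by curved surfaces.

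The positive results rest on Strassen's duality theorem~\cite{str65} and on an uncrossing argument of the kind used for cuts in network flow theory. They may be compared with Cauchy's flux theorem (see e.g.\ \cite{gm76}), where fluxes are given through surfaces of all orientations and are assumed to be bounded by area. The counterexample is obtained by perturbing a slow current in one inertial frame and averaging over the Lorentz group. Its fixed-frame part is proved in the appendix.

\section{Causal couplings}\label{sec:cc}

This section compares two surfaces at a time. Points of $\R^{1+d}$ are denoted by $z=(t,x)$. We call $z$ and $z'$ {\em related}, and write $z\sim z'$, if $|x-x'|\le|t-t'|$. We set $\bar f(x):=(f(x),x)$ and use the classes
\[
\Pl\subset\Sm\subset\C\subset\A,
\]
where $\A:=\{f\mid\Lip f\le1\}$, $\C:=\{f\mid\Lip f<1\}$, and $\Sm$ and $\Pl$ consist of the $C^\infty$ and the affine elements of $\C$, respectively. Recall that a real-valued Lipschitz function on a subset of $\R^d$ extends to $\R^d$ with the same constant~\cite{mcs34}.

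If $f\in\A$, $g\in\C$ and $\bar f(x)\sim\bar g(y)$, the triangle inequality gives
\begin{equation}\label{eq:move}
|x-y|\le\frac{|f(x)-g(x)|}{1-\Lip g}.
\end{equation}
Hence, for compact $K\subset\R^d$, the {\em region of influence}
\[
N_{fg}(K):=\{y\in\R^d\mid\exists x\in K:\ \bar f(x)\sim\bar g(y)\}
\]
is compact. It contains $K$. A family $(\mu_f)_{f\in\F}$ with $\F\subset\C$ is {\em causal} if
\begin{equation}\label{eq:causal}
\mu_f(K)\le\mu_g(N_{fg}(K))
\end{equation}
for all $f,g\in\F$ and all compact $K$. It is {\em local} if $\mu_f$ and $\mu_g$ have the same restriction to every open set on which $f=g$. A coupling of $\mu_f$ and $\mu_g$ is {\em causal} if it is concentrated on the closed set
\[
R_{fg}:=\{(x,y)\mid\bar f(x)\sim\bar g(y)\}.
\]
The use of couplings to express causality is due to Eckstein and Miller~\cite{em17}.

\begin{lemma}\label{lem:coupling}
Let $f,g\in\C$. Then \eqref{eq:causal} holds for all compact $K$ if and only if $\mu_f$ and $\mu_g$ have a causal coupling. In this case, $\mu_f(B)=\mu_g(B)$ for every Borel set $B\subset\{f=g\}$.
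\end{lemma}

\begin{proof}
By \cite[Theorem~11]{str65}, a coupling concentrated on the closed set $R_{fg}$ exists if and only if $\mu_f(O)\le\mu_g(\{y\mid\exists x\in O:(x,y)\in R_{fg}\})$ for every open $O$. This follows from \eqref{eq:causal} by inner regularity. Conversely, a causal coupling clearly gives \eqref{eq:causal}. If $(x,y)\in R_{fg}$ and either $x$ or $y$ belongs to $\{f=g\}$, then $x=y$ by \eqref{eq:move} and its counterpart with $f$ and $g$ interchanged. This proves the last claim.
\end{proof}

The next lemma is a version of the causality theorem of \cite{dm24}. We include a proof, since our class of surfaces is smaller and agreement is required only on open sets.

\begin{lemma}\label{lem:local}
A local family on $\Sm$ is causal.
\end{lemma}

\begin{proof}
Let $f,g\in\Sm$, let $K$ be nonempty and compact, and let
\[
C:=\{y\mid\dist(y,N_{fg}(K))\ge\delta\},
\]
where $\delta>0$. Denote the closed $\epsilon$-neighborhoods of $K$ and $C$ by $K_\epsilon$ and $C_\epsilon$. The ratio $|f(x)-g(y)|/|x-y|$ is less than one on $K\times C$, and it is at most $(1+\Lip g)/2$ when $x\in K_1$ and $|y|$ is large. By compactness, there is an $\epsilon\in(0,\delta/2)$ such that its supremum over $K_\epsilon\times C_\epsilon$ is less than one. Thus there is an $h_0\in\C$ that equals $f$ on $K_\epsilon$ and $g$ on $C_\epsilon$.

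Let $\chi:\R^d\to[0,1]$ be smooth with bounded gradient, equal to one on $K_{\epsilon/3}\cup C_{\epsilon/3}$ and supported in $K_{2\epsilon/3}\cup C_{2\epsilon/3}$. Let $h_1$ be a mollification of $h_0$ at scale $r$. The function $h:=\chi h_0+(1-\chi)h_1$ is smooth and
\[
|\nabla h|\le\Lip h_0+r\|\nabla\chi\|_\infty,
\]
so $h\in\Sm$ for small $r$. Since $h=f$ near $K$ and $h=g$ near $C$,
\[
\mu_f(K)=\mu_h(K)\le1-\mu_h(C)=1-\mu_g(C).
\]
Letting $\delta\downarrow0$ gives \eqref{eq:causal}.
\end{proof}

The class $\Sm$ is not closed under pointwise maxima and minima, which is why we need the following.

\begin{lemma}\label{lem:ext}
A causal family on $\Sm$ extends to a causal family on $\C$.
\end{lemma}

\begin{proof}
For $f\in\C$, let $f_n\in\Sm$ be mollifications with $\|f_n-f\|_\infty\le1/n$ and $\Lip f_n\le\Lip f$. By \eqref{eq:move}, a causal coupling of $\mu_{f_n}$ and $\mu_{f_m}$ moves points by at most $(1/n+1/m)/(1-\Lip f)$. The sequence $(\mu_{f_n})$ is thus Cauchy in the Prokhorov metric. Let $\mu_f$ be its limit. When $f\in\Sm$, the same estimate shows that this is the given measure.

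Let $f,g\in\C$ and let $\pi_n$ be causal couplings of $\mu_{f_n}$ and $\mu_{g_n}$. They form a tight sequence, and
\[
|x-y|\le|f(x)-g(y)|+2/n\quad\pi_n\text{-a.e.}
\]
Any weak cluster point is therefore a causal coupling of $\mu_f$ and $\mu_g$.
\end{proof}

\section{Existence of world lines and currents}\label{sec:exist}

We now pass from pairs of surfaces to all surfaces simultaneously. With the topology of locally uniform convergence, $\Gamma$ is a Polish space. For $f\in\C$, the crossing time $\tau_f(\gamma)$ is the fixed point of the contraction $t\mapsto f(\gamma(t))$. It follows that $X_f(\gamma)=\gamma(\tau_f(\gamma))$ is continuous in $\gamma$, and that $X_{f+s}(\gamma)$ is continuous in $s\in\R$.

Ordered surfaces can be handled by gluing, as in \cite{mil17}.

\begin{lemma}\label{lem:chain}
Let $(\mu_f)_{f\in\C}$ be causal and let $g_1\le\dots\le g_k$ belong to $\C$. Then \eqref{w} has a solution for $\F=\{g_1,\ldots,g_k\}$.
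\end{lemma}

\begin{proof}
Gluing causal couplings of consecutive measures, we get random vectors $x_1,\ldots,x_k$ such that $x_j$ has law $\mu_{g_j}$ and $\bar g_j(x_j)\sim\bar g_{j+1}(x_{j+1})$. Since
\[
g_{j+1}(x_{j+1})-g_j(x_j)\ge-\Lip g_j\,|x_{j+1}-x_j|
\]
and $\Lip g_j<1$, the relation forces $g_{j+1}(x_{j+1})-g_j(x_j)\ge|x_{j+1}-x_j|$. The polygonal path through the points $\bar g_j(x_j)$, at rest before the first and after the last, is thus a world line $\gamma$. It depends continuously on these points and $X_{g_j}(\gamma)=x_j$, so its law is a solution.
\end{proof}

A {\em current} is an $\R^{1+d}$-valued Radon measure $J=(J^0,\mathbf J)$ on $\R^{1+d}$. It is {\em conserved} if $\partial_tJ^0+\dv\mathbf J=0$ in the sense of distributions, and {\em causal} if $|\mathbf J|\le J^0$. For $\F=\Pl$ or $\F=\Sm$, we say that $(\mu_f)_{f\in\F}$ is the {\em flux} of $J$ if, for every $f\in\F$, the map $s\mapsto\mu_{f+s}$ is weakly continuous and
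\begin{equation}\label{eq:flux}
\int_\R\int_{\R^d}\varphi(f(x)+s,x)\,d\mu_{f+s}(x)\,ds=\int\varphi\,dJ^0-\int\varphi\nabla f\cdot d\mathbf J
\end{equation}
for all $\varphi\in C_c(\R^{1+d})$. If $J$ has a continuous density $j$, this says that $\mu_f$ has the familiar density $j^0\circ\bar f-\nabla f\cdot(\mathbf j\circ\bar f)$. Taking $f=0$ and $f(x)=x_i/2$ in \eqref{eq:flux} shows that a current is determined by its flux through hyperplanes.

\begin{theorem}\label{thm:main}
For a family $(\mu_f)_{f\in\Sm}$ of probability measures, the following are equivalent.
\begin{enumerate}
\item[(a)] The family is local.
\item[(b)] The family is causal.
\item[(c)] Problem \eqref{w} has a solution.
\item[(d)] The family is the flux of a conserved causal current.
\end{enumerate}
The current is then unique, and for every solution $\eta$ of \eqref{w} it is given by
\begin{equation}\label{eq:current}
\int\varphi\,dJ=\int_\Gamma\int_\R\varphi(t,\gamma(t))\,(1,\dot\gamma(t))\,dt\,d\eta(\gamma).
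\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:local}, (a) implies (b). Assume (b) and extend the family to $\C$ by Lemma~\ref{lem:ext}. We first solve \eqref{w} for finitely many $f_1,\ldots,f_k\in\C$, whose graphs may cross in any way. Let
\[
g_j:=\min_{|I|=j}\ \max_{i\in I}f_i,\qquad j=1,\ldots,k,
\]
so that $g_1(x)\le\dots\le g_k(x)$ is the increasing rearrangement of $f_1(x),\ldots,f_k(x)$. Each $g_j$ belongs to $\C$, so Lemma~\ref{lem:chain} gives an $\eta$ with $\eta\circ X_{g_j}^{-1}=\mu_{g_j}$ for all $j$.

Fix $i$ and a Borel set $B$, and partition $B$ into Borel sets $B_j\subset\{f_i=g_j\}$. The events $\{X_{f_i}\in B_j\}$ and $\{X_{g_j}\in B_j\}$ coincide, since both say that the world line meets $\bar f_i(B_j)=\bar g_j(B_j)$. By Lemma~\ref{lem:coupling},
\[
\eta(X_{f_i}\in B)=\sum_{j=1}^k\eta(X_{g_j}\in B_j)=\sum_{j=1}^k\mu_{g_j}(B_j)=\sum_{j=1}^k\mu_{f_i}(B_j)=\mu_{f_i}(B).
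\]
The weakly closed sets $W_f:=\{\eta\mid\eta\circ X_f^{-1}=\mu_f\}$, $f\in\C$, thus have the finite intersection property. Since $X_0(\gamma)=\gamma(0)$, the set $W_0$ is compact by the theorems of Arzel\`a--Ascoli and Prokhorov. Hence all the $W_f$ have a common point, which gives (c).

Assume (c) and define $J$ by \eqref{eq:current}. It is causal since $|\dot\gamma|\le1$. It is conserved since $\frac{d}{dt}\varphi(t,\gamma(t))$ integrates to zero for $\varphi\in C^\infty_c(\R^{1+d})$. For $f\in\Sm$, the map $t\mapsto s=t-f(\gamma(t))$ is an increasing bi-Lipschitz bijection of $\R$ with derivative $1-\nabla f(\gamma(t))\cdot\dot\gamma(t)$ and inverse $s\mapsto\tau_{f+s}(\gamma)$. Changing variables and integrating with respect to $\eta$ gives \eqref{eq:flux}. Weak continuity of $s\mapsto\mu_{f+s}$ follows from the continuity of $s\mapsto X_{f+s}(\gamma)$. This proves (d). Uniqueness was noted before the theorem.

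Finally, assume (d) and let $f=g$ on an open set $O$. Applying \eqref{eq:flux} to $\varphi(t,x)=a(t-f(x))b(x)$, where $a\in C_c(\R)$ and $b\in C_c(O)$, we get $\int b\,d\mu_{f+s}=\int b\,d\mu_{g+s}$ for almost every $s$. By continuity, this holds at $s=0$, so the family is local.
\end{proof}

When only constant functions $f$ are considered, the equivalence of (b) and (c) is the Minkowski case of the result of \cite{mil17}. Theorem~\ref{thm:main} also shows that a local family is determined by its values on $d+1$ families of parallel hyperplanes.

\begin{remark}\label{rem:cauchy}
In \cite{dm24}, the measures are given on all smooth spacelike Cauchy surfaces, so $|\nabla f|<1$ need not hold uniformly. A solution $\eta$ for $\Sm$ gives the right measure on these surfaces as well. Indeed, the smoothing used in Lemma~\ref{lem:local} shows that such an $f$ agrees with an element of $\Sm$ near any given ball, and a world line meets the graph of $f$ at most once.
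\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns one particle. For two entangled particles, there may be no random pair of world lines with the quantum joint distributions in all inertial frames; see \cite{bdgz96}. The proof above does not apply to pairs, because the two positions may fall in different sets $B_j$.
\end{remark}

\section{Achronal surfaces}\label{sec:achronal}

The graphs of the functions in $\A$ are the maximal achronal subsets of $\R^{1+d}$. A world line may miss such a graph or run inside it, so $X_f$ is no longer defined on all of $\Gamma$. We will show that neither happens with positive probability.

A family $(\mu_f)_{f\in\A}$ of probability measures is {\em coherent} if $\mu_f(B)=\mu_g(B)$ for all Borel sets $B\subset\{f=g\}$. This is the scalar form of an achronal localization in the sense of \cite{cas25}. The restriction of a coherent family to $\Sm$ is local, so Theorem~\ref{thm:main} applies to it.

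Given $f\in\A$ and a nonempty compact $K$, let $E_f(K)\subset\Gamma$ be the closed set of world lines that meet $\bar f(K)$. Define
\[
f^+(y):=\min_{x\in K}\{f(x)+|x-y|\},\qquad f^-(y):=\max_{x\in K}\{f(x)-|x-y|\}
\]
and
\[
f_K:=(f^++f^-)/2,\qquad K^f:=\{f^+=f^-\}.
\]
The function $f_K$ is bounded and belongs to $\A$. Since $f^-\le f\le f^+$ with equality on $K$, we have $K\subset K^f$ and $f_K=f$ on $K^f$. We will use two facts.
\begin{enumerate}
\item[(i)] If $y\in K^f$, then $y\in\conv K$ and $\bar f(y)$ is related to a point of $\bar f(K)$. Indeed, $f(x)+|x-y|=f(y)=f(x')-|x'-y|$ for some $x,x'\in K$, and then $|x-y|+|y-x'|\le|x-x'|$. In particular, $K^f$ is compact.
\item[(ii)] If $y\notin K^f$, then $\bar f_K(y)$ is related to no point of $\bar f(K)$, because $f^-(y)<f_K(y)<f^+(y)$.
\end{enumerate}

\begin{lemma}\label{lem:hit}
If $(\mu_f)_{f\in\A}$ is coherent and $\eta$ solves \eqref{w} for $\F=\Sm$, then
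\[
\mu_f(K)\le\eta(E_f(K^f))
\]
for every $f\in\A$ and every nonempty compact $K$.
\end{lemma}

\begin{proof}
Mollifying $(1-1/n)f_K$, we get $g_n\in\Sm$ that converge uniformly to $f_K$. Let $N_n:=N_{fg_n}(K)$. The function that equals $f$ on $K$ and $g_n$ outside $N_n$ is $1$-Lipschitz, so it has an extension $h\in\A$. By coherence,
\[
\mu_f(K)=\mu_h(K)\le1-\mu_h(\R^d\setminus N_n)=\mu_{g_n}(N_n)=\eta(X_{g_n}\in N_n).
\]
Thus, with $\eta$-probability at least $\mu_f(K)$, we have $X_{g_n}(\gamma)\in N_n$ for infinitely many $n$. The sets $N_n$ are uniformly bounded since the functions $g_n$ are. For such a $\gamma$, these positions therefore have a cluster point $y$. The point $\bar f_K(y)$ lies on $\gamma$ and is related to a point of $\bar f(K)$. By (ii), $y\in K^f$, so $\gamma\in E_f(K^f)$.
\end{proof}

\begin{theorem}\label{thm:achronal}
A family $(\mu_f)_{f\in\A}$ is coherent if and only if there is a probability measure $\eta$ on $\Gamma$ with the following property: for each $f\in\A$, $\eta$-almost every world line meets the graph of $f$ in exactly one point, and the position of this point has law $\mu_f$. If the family is coherent, every solution of \eqref{w} for $\F=\Sm$ has this property.
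\end{theorem}

\begin{proof}
If $\eta$ has the property, then $\mu_f(B)$ is the probability of meeting $\bar f(B)$, so the family is coherent. Conversely, let the family be coherent, let $\eta$ be a solution for $\Sm$ given by Theorem~\ref{thm:main}, and let $f\in\A$. We claim that
\begin{equation}\label{eq:convex}
\mu_f(K)=\eta(E_f(K))\quad\text{for every nonempty compact convex $K$}.
\end{equation}
By (i), $K^f=K$, so Lemma~\ref{lem:hit} gives $\mu_f(K)\le\eta(E_f(K))$. Let $g:=f_K$ and let $C$ be a nonempty compact set disjoint from $K$. By (ii), no point of $\bar g(C)$ is related to a point of $\bar g(K)=\bar f(K)$. By (i), every point of $\bar g(C^g)$ is related to a point of $\bar g(C)$. Hence $C^g\cap K=\emptyset$. Any two points of a world line are related, so (ii) now shows that $E_g(C^g)$ and $E_f(K)$ are disjoint. By Lemma~\ref{lem:hit},
\[
\mu_g(C)\le1-\eta(E_f(K)).
\]
The supremum of the left side over $C$ is $1-\mu_g(K)=1-\mu_f(K)$, which proves \eqref{eq:convex}.

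If a world line contains $\bar f(x)$ and $\bar f(x')$, then $|f(x)-f(x')|=|x-x'|$. The segment between these two points then lies both on the world line and in the graph of $f$. Let $K$ and $K'$ be disjoint closed balls, and let $Q_1,\ldots,Q_m$ be the sections of $\conv(K\cup K')$ by distinct parallel hyperplanes that separate the balls. Every segment from $K$ to $K'$ meets each $Q_j$, so \eqref{eq:convex} gives
\[
m\,\eta(E_f(K)\cap E_f(K'))\le\sum_{j=1}^m\eta(E_f(Q_j))=\sum_{j=1}^m\mu_f(Q_j)\le1.
\]
Since $m$ is arbitrary, $E_f(K)\cap E_f(K')$ is a null set. Using balls with rational centers and radii, we see that outside a Borel null set, the world lines meet the graph of $f$ at most once.

The remaining world lines that do meet the graph form a Borel set. On this set the crossing position is a Borel function, because the sets $E_f(K)$ are closed. By \eqref{eq:convex}, the image of $\eta$ under this function agrees with $\mu_f$ on compact boxes. It therefore equals $\mu_f$ and, in particular, has total mass one.
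\end{proof}

It is shown in \cite{cdm25} that sufficiently regular conserved causal currents define achronal localizations. Theorems~\ref{thm:main} and~\ref{thm:achronal} go in the opposite direction: every achronal localization has a current and is determined by it.

\section{Applications to localization observables}\label{sec:obs}

Let $H$ be a complex Hilbert space. A {\em localization observable} on $\F$ is a family $T=(T_f)_{f\in\F}$ of positive operator-valued Borel measures on $\R^d$ with $T_f(\R^d)=I$. It is local or causal if
\[
\mu^\psi_f:=\langle\psi,T_f(\cdot)\psi\rangle
\]
has this property for every unit vector $\psi$. We identify $T_f$ with the corresponding measure on the graph of $f$. Given a unitary representation $U$ of the proper orthochronous Poincar\'e group, $T$ is {\em covariant} if $U(\alpha)T(\Delta)U(\alpha)^*=T(\alpha\Delta)$ for all transformations $\alpha$ and all Borel subsets $\Delta$ of the surfaces, the right side being taken on the transformed surface.

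\subsection{Operator-valued currents}

The measure $\eta$ in Theorem~\ref{thm:main} is chosen separately for each state. The current, being unique, is the expectation of an operator.

\begin{corollary}\label{cor:op}
Let $T$ be a local observable on $\Sm$. There are unique linear maps $J^0,\ldots,J^d$ from $C_c(\R^{1+d})$ to the bounded operators on $H$ such that, for every unit vector $\psi$, $\langle\psi,J(\cdot)\psi\rangle$ is a conserved causal current with flux $(\mu_f^\psi)$. If the restriction of $T$ to $\Pl$ is covariant, then $J$ transforms as a vector field under $U$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $s\mapsto\mu^\psi_{f+s}$ is weakly continuous, so the weak integral
\[
F_f(\varphi):=\int_\R\int_{\R^d}\varphi(f(x)+s,x)\,dT_{f+s}(x)\,ds
\]
exists. It is a bounded operator since only a bounded set of $s$ contributes. Let $J^0:=F_0$ and $J^i:=2(F_0-F_{f_i})$, where $f_i(x):=x_i/2$. By \eqref{eq:flux}, $\langle\psi,J(\cdot)\psi\rangle$ is the current that Theorem~\ref{thm:main} associates with $(\mu^\psi_f)$. This gives existence and uniqueness.

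If $\eta$ solves \eqref{w} for $\psi$, then under covariance its image by $\alpha$ solves \eqref{w} on $\Pl$ for $U(\alpha)\psi$. The current \eqref{eq:current} of the image is the transform of that of $\eta$, because the inner integral in \eqref{eq:current} is the line integral $\int_\gamma\varphi\,dz$. The last claim follows, since a current is determined by its flux through hyperplanes.
\end{proof}

\subsection{The massive scalar boson}

From now on, $d=3$ and $p\cdot z:=p^0t-\mathbf p\cdot x$ denotes the Minkowski product of four-vectors. We normalize the mass to one. Let $M:=\{p\mid p\cdot p=1,\ p^0>0\}$ with the invariant measure $d\sigma=d\mathbf p/p^0$, let $H=L^2(M,\sigma)$ and
\[
(U(a,\Lambda)\psi)(p):=e^{ip\cdot a}\psi(\Lambda^{-1}p).
\]
The letter $n$ will denote a vector in the open forward cone $\{n^0>|\mathbf n|\}$.

A {\em kernel} is a continuous function $\kappa(p,q;n)$ of $p,q\in M$ and $n$ that is positively homogeneous of degree one in $n$. For $\psi\in C_c(M)$ and $f\in\Pl$, it defines
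\begin{equation}\label{eq:kernel}
\begin{split}
\rho(z;n)&:=\iint e^{-i(p-q)\cdot z}\kappa(p,q;n)\psi(p)\overline{\psi(q)}\,d\sigma(p)\,d\sigma(q),\\
d\mu_f^\psi(x)&:=\rho(\bar f(x);(1,\nabla f))\,dx.
\end{split}
\end{equation}
On the hyperplane $\{n\cdot z=c\}$, this measure is $\rho(z;n)\delta(n\cdot z-c)\,dz$, an expression that does not depend on the scale of $n$. Thus, an observable on $\Pl$ given by \eqref{eq:kernel} is covariant if and only if
\begin{equation}\label{eq:inv}
\kappa(\Lambda p,\Lambda q;\Lambda n)=\kappa(p,q;n)
\end{equation}
for all proper orthochronous Lorentz transformations $\Lambda$.

\begin{corollary}\label{cor:kernel}
Let $T$ be a covariant observable on $\Pl$ with kernel $\kappa$. If every $(\mu^\psi_f)_{f\in\Pl}$ is the flux of a current, then $\kappa$ is linear in $n$. If $T$ extends to a local observable on $\Sm$, then
\begin{equation}\label{eq:petzold}
\kappa(p,q;n)=G(p\cdot q)\,n\cdot(p+q)
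\end{equation}
for a function $G$ on $[1,\infty)$.
\end{corollary}

\begin{proof}
For $f(x)=v\cdot x$, equation \eqref{eq:flux} reads $\rho(z;(1,v))\,dz=dJ^0-v\cdot d\mathbf J$. By continuity and homogeneity, $\rho(z;n)$ is linear in $n$ for every $z$. A continuous function of $(p,q)$ is determined by its quadratic form on $C_c(M)$, so $\kappa(p,q;n)=n\cdot V(p,q)$ for a continuous $V$.

If $T$ has a local extension, Theorem~\ref{thm:main} gives currents that are conserved, so $(p-q)\cdot V(p,q)=0$. By \eqref{eq:inv}, $V(\Lambda p,\Lambda q)=\Lambda V(p,q)$. The vectors fixed by the stabilizer of $(p,q)$ are those in the span of $p$ and $q$. Since $(p-q)\cdot(p+q)=0$, while $(p-q)\cdot(p-q)\ne0$ for $p\ne q$, the vector $V(p,q)$ is a multiple of $p+q$. The multiplier is Lorentz invariant, so it is a function of $p\cdot q$.
\end{proof}

Kernels of the form \eqref{eq:petzold} are those introduced in \cite{ggp67} and analyzed in \cite{cas24}, where the existence of a covariant conserved current is part of the definition. Corollary~\ref{cor:kernel} derives this form from locality.

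\subsection{A causal observable without a current}

We now show that locality on $\Sm$ cannot be replaced by causality on $\Pl$. The main step is the following statement in a fixed inertial frame, which is proved in the appendix.

\begin{lemma}\label{lem:frame}
There exist a real kernel $\kappa_0$, vanishing unless $p$ and $q$ belong to a fixed compact set, and a nonzero nonnegative $a\in C_c(M)$ such that
\begin{enumerate}
\item[(a)] for every $\psi\in C_c(M)$, the measures \eqref{eq:kernel} defined by $\kappa_0$ are nonnegative, have total mass $\int a|\psi|^2d\sigma$ and satisfy \eqref{eq:causal} for all $f,g\in\Pl$,
\item[(b)] $\kappa_0(p,q;n_1+n_2)\le\kappa_0(p,q;n_1)+\kappa_0(p,q;n_2)$ for all $p,q,n_1,n_2$, and the inequality is strict for some $p,q,n_1,n_2$.
\end{enumerate}
\end{lemma}

The one-sided inequality in (b) ensures that the nonlinearity is not lost when the frames are averaged.

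\begin{theorem}\label{thm:counter}
The massive scalar boson has a covariant causal localization observable $T$ on $\Pl$ whose kernel is not linear in $n$. For some state $\psi$, the family $(\mu_f^\psi)_{f\in\Pl}$ is not the flux of any current and \eqref{w} has no solution. In particular, $T$ extends neither to a local observable on $\Sm$ nor to an achronal localization.
\end{theorem}

\begin{proof}
The proper orthochronous Lorentz group acts transitively and properly on $M$. If $d\Lambda$ is a right Haar measure, then $\int a(\Lambda p)\,d\Lambda$ is thus a positive finite constant, which we normalize to one. Let
\[
\kappa(p,q;n):=\int\kappa_0(\Lambda p,\Lambda q;\Lambda n)\,d\Lambda.
\]
When $p$ stays in a compact set, only a compact set of $\Lambda$ contributes. Hence $\kappa$ is a kernel, and it satisfies \eqref{eq:inv} by right invariance.

Let $\psi\in C_c(M)$. The measures that the kernel $\kappa_0(\Lambda p,\Lambda q;\Lambda n)$ associates with $\psi$ are the images under $\Lambda^{-1}$ of those that $\kappa_0$ associates with $U(0,\Lambda)\psi$. Lorentz transformations preserve the relation $\sim$. By Lemma~\ref{lem:frame}(a), these measures are therefore nonnegative, satisfy \eqref{eq:causal} and have total mass $\int a(\Lambda p)|\psi(p)|^2d\sigma(p)$. Integrating over $\Lambda$, we see that the measures $\mu_f^\psi$ defined by $\kappa$ are nonnegative, satisfy \eqref{eq:causal} and have total mass $\|\psi\|^2$.

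For each Borel set $B$, the quadratic form $\psi\mapsto\mu_f^\psi(B)$ thus defines an operator $0\le T_f(B)\le I$. Countable additivity, causality and covariance pass from $C_c(M)$ to $H$ by density. By Lemma~\ref{lem:frame}(b), there are $p,q,n_1,n_2$ for which
\[
\kappa(p,q;n_1)+\kappa(p,q;n_2)-\kappa(p,q;n_1+n_2)
\]
is the integral of a nonnegative continuous function of $\Lambda$ that is positive at the identity. Hence $\kappa$ is not linear in $n$.

By Corollary~\ref{cor:kernel}, some $(\mu^\psi_f)_{f\in\Pl}$ is not a flux. Problem \eqref{w} then has no solution, since the family would otherwise be the flux of \eqref{eq:current}. The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

For this state, Lemma~\ref{lem:coupling} shows that the position distributions on any two hyperplanes can be joined by world lines. Theorem~\ref{thm:counter} says that no single random world line serves all hyperplanes.

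\section{Appendix}

Here we prove Lemma~\ref{lem:frame}. In \cite{mor23,cas24}, causality is obtained by following the integral curves of a conserved current. The following lemma shows that the current may be allowed to depend on the normal $n$ of the hyperplane, provided that it is the gradient of the density with respect to $n$. By the {\em gradient} of $\rho(z;n)$ we mean the four-vector $J(z;n)$ such that
\[
m\cdot J(z;n)=\frac{d}{ds}\rho(z;n+sm)\Big|_{s=0}\quad\forall m\in\R^{4}.
\]

\begin{lemma}\label{lem:flow}
Let $\rho(z;n)$ be real, smooth and positively homogeneous of degree one in $n$. Assume that its gradient satisfies $J^0>0$, $|\mathbf J|\le J^0/2$ and $\partial_tJ^0+\dv\mathbf J=0$ for each fixed $n$. Then the measures $\rho(\bar f(x);(1,\nabla f))\,dx$, $f\in\Pl$, are nonnegative and satisfy \eqref{eq:causal}.
\end{lemma}

\begin{proof}
Let $f,g\in\Pl$ and, for $s\in[0,1]$, let
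\[
\ell:=g-f,\qquad f_s:=f+s\ell,\qquad v_s:=\nabla f_s.
\]
Let $\rho_s(x)$ and $J_s(x)$ be the values of $\rho$ and $J$ at $(\bar f_s(x);(1,v_s))$. By Euler's identity,
\[
\rho_s=J_s^0-v_s\cdot\mathbf J_s\ge J_s^0/2\ge|\mathbf J_s|.
\]
The chain rule and the conservation law give
\begin{align*}
\partial_s\rho_s&=\ell\,\partial_t\rho-\nabla\ell\cdot\mathbf J,\\
\dv(\ell\mathbf J_s)&=\nabla\ell\cdot\mathbf J+\ell\,(\dv\mathbf J+v_s\cdot\partial_t\mathbf J)=\nabla\ell\cdot\mathbf J-\ell\,\partial_t\rho,
\end{align*}
where the right sides are evaluated at the same point. Thus
\[
\partial_s\rho_s+\dv(\rho_sb_s)=0,\qquad b_s:=\ell\,\mathbf J_s/\rho_s.
\]
The field $b_s$ is smooth and $|b_s|\le|\ell|$, so it has a flow of diffeomorphisms on $[0,1]$. By Liouville's formula, the flow carries $\rho_0\,dx$ to $\rho_1\,dx$. Along a trajectory $x(s)$,
\[
\frac{d}{ds}\bar f_s(x(s))=(\ell+v_s\cdot b_s,\ b_s)=\frac{\ell}{\rho_s}J_s.
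\]
The zeros of $\ell$ are rest points, so $\ell(x(s))$ does not change sign. The derivative above therefore stays in the closed forward cone or in the closed backward cone. Hence $\bar f(x(0))\sim\bar g(x(1))$, and the flow maps $K$ into $N_{fg}(K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
We first construct a current whose speed is at most $1/5$. On $\ell^2(\mathbb N_0^3)$, let $P^1,P^2,P^3$ be the three backward shifts divided by $10$. Define $P^0:=(I+\sum_i(P^i)^2)^{1/2}$ by the binomial series, so that
\[
\|P^0-I\|\le1-\sqrt{0.97}<0.02.
\]
Let $\chi(p):=\max\{1-20|\mathbf p|,0\}$ and, in multi-index notation,
\[
u(p):=\chi(p)\big((10\mathbf p)^\alpha\big)_{\alpha\in\mathbb N_0^3}.
\]
Then $P^\nu u(p)=p^\nu u(p)$ for $\nu=0,\ldots,3$, and
\[
A(p,q):=\langle u(q),u(p)\rangle=\chi(p)\chi(q)\prod_{i=1}^3(1-100p^iq^i)^{-1}\ge0.
\]
For $\psi\in C_c(M)$, let $\Psi(z):=\int e^{-ip\cdot z}\psi(p)u(p)\,d\sigma(p)$ and
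\begin{align*}
j^\nu(z)&:=\operatorname{Re}\langle\Psi(z),P^\nu\Psi(z)\rangle\\
&=\iint e^{-i(p-q)\cdot z}A(p,q)\frac{p^\nu+q^\nu}{2}\psi(p)\overline{\psi(q)}\,d\sigma(p)\,d\sigma(q).
\end{align*}
The first expression gives $j^0\ge0.98\|\Psi\|^2$ and $|\mathbf j|\le\frac{\sqrt3}{10}\|\Psi\|^2$, so
\begin{equation}\label{eq:slow}
|\mathbf j|\le j^0/5.
\end{equation}
The second shows that $j$ is the Klein--Gordon current of the vector-valued wave $\Psi$. It is bounded together with all its derivatives, and it is conserved since $(p-q)\cdot(p+q)=0$. By Plancherel's theorem in the rest frame of the hyperplane, its total flux through any spacelike hyperplane is
\[
Q:=\int a|\psi|^2d\sigma,\qquad a(p):=(2\pi)^3A(p,p).
\]

We next construct the perturbation. For a four-vector $\xi=(\omega,k)$, let
\[
\theta(\xi;n):=|n^0k-\omega\mathbf n|.
\]
This function is even in $\xi$, sublinear in $n$, and
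\begin{equation}\label{eq:shift}
\theta(\xi;n+s\xi)=\theta(\xi;n).
\end{equation}
Choose $p_*,q_*\in M$ with $\mathbf p_*=0$ and $|\mathbf q_*|=1/40$. Then $A(p_*,q_*)>0$, and $\xi_*:=p_*-q_*$ satisfies $0<|\omega_*|<|k_*|/2$. Let $\beta\ge0$ be an even smooth function with compact support in $\{|\omega|<|k|/2\}$ and with $\beta(\xi_*)>0$. Define the real function
\[
r(z;n):=(2\pi)^{-4}\int e^{-i\xi\cdot z}\beta(\xi)\theta(\xi;n)\,d\xi,
\]
and let $R(z;n)$ be its gradient. By \eqref{eq:shift}, $R(\cdot;n)$ is conserved.

On the support of $\beta$ we have $\theta(\xi;(1,v))\ge|k|/2$ for $|v|\le1$. Hence $r$ is smooth, and $R(\cdot;n)$, which is homogeneous of degree zero in $n$, is a Schwartz function uniformly in $n$. Let $w$ be the probability density on $\R^4$ proportional to $(1+t^2+|x|^2)^{-3}$. Multiplying $\beta$ by a small positive constant, we may assume that, in the Euclidean norm,
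\begin{equation}\label{eq:small}
|R(z;n)|\le w(z)/10\quad\forall z,n.
\end{equation}

Let $\hat w(\xi):=\int e^{i\xi\cdot z}w(z)\,dz$, which is real, and define
\[
\kappa_0(p,q;n):=\frac{A(p,q)}{2}\Big[\hat w(p-q)\,n\cdot(p+q)+(p^0+q^0)\,\beta(p-q)\,\theta(p-q;n)\Big].
\]
The corresponding density in \eqref{eq:kernel} and its gradient are the spacetime convolutions
\[
\rho(\cdot;n)=w*(n\cdot j)+r(\cdot;n)*j^0,\qquad J(\cdot;n)=w*j+R(\cdot;n)*j^0.
\]
They are smooth and $J(\cdot;n)$ is conserved. By \eqref{eq:slow} and \eqref{eq:small},
\[
J^0\ge0.9\,w*j^0,\qquad|\mathbf J|\le0.3\,w*j^0.
\]
If $Q=0$, then $\Psi=0$ and all the measures vanish. Otherwise $w*j^0>0$ everywhere, and Lemma~\ref{lem:flow} gives nonnegativity and \eqref{eq:causal}.

To compute the total mass, let $f\in\Pl$ and $n=(1,\nabla f)$. The first term of $\rho$ contributes an average of the fluxes of $j$ through translates of the graph of $f$, which is $Q$. The Fourier transform of $r(\cdot;n)$ vanishes on the line $\R n$, so $r(\cdot;n)$ integrates to zero over each such translate. The second term therefore contributes zero by Fubini's theorem, which applies because $|r|=|n\cdot R|\le w$ and $j^0\le\frac54\,n\cdot j$. This proves (a).

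The first term of $\kappa_0$ is linear in $n$ and the second is a nonnegative multiple of $\theta$, which gives the inequality in (b). Choose $n_1$ and $n_2$ so that $n_1,n_2,\xi_*$ are linearly independent. Since $\omega_*\ne0$, the null space of the linear map $n\mapsto n^0k_*-\omega_*\mathbf n$ is $\R\xi_*$. The images of $n_1$ and $n_2$ are thus linearly independent, and the inequality is strict at $(p_*,q_*,n_1,n_2)$.
\end{proof}

\end{document}
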